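\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\id}{\mathrm{id}}

\title{Thin Hereditary Properties of bounded-degree graphs are\\ Strongly-Testable if and only if they are Hyperfinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which properties of bounded-degree graphs are strongly-testable, that is, testable with a constant number of queries, when the tester may err on both sides. Newman and Sohler proved that hyperfiniteness is sufficient. It is not necessary in general.

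We prove that it is necessary for every monotone or hereditary property that is \emph{thin}, meaning that it has $n^{o(n)}$ non-isomorphic members on $n$ vertices. This characterizes $2$-sided error strong-testability for all such properties, and the bound $n^{o(n)}$ is best possible. More generally, a strongly-testable monotone or hereditary property is either hyperfinite, or has $n^{\Omega(n)}$ members and contains expanders of linear size, for infinitely many $n$.

The result has a quantitative form. A thin hereditary property that is closed under disjoint unions is testable with $\mathrm{poly}(1/\e)$ queries if and only if it has strongly sublinear separators. As applications, testing page number $3$, queue number $2$ or bounded twin-width takes $n^{\Omega(1)}$ queries, and being a subgraph of the Cayley graph of an infinite group is strongly-testable if and only if the group is exact.
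\end{abstract}

\section{Introduction}

A basic goal in graph property testing is to tell from the structure of a property whether it can be tested with a number of queries that does not depend on the size of the input. Such properties are called \emph{strongly-testable}. For dense graphs this goal has been reached, for $1$-sided error \cite{AS08} and for $2$-sided error \cite{AFNS09}. For the bounded-degree model of Goldreich and Ron \cite{GR02} it is a central open problem \cite{FPS19,Gol21}.

Ito, Khoury and Newman \cite{IKN20} settled the case of monotone and hereditary properties under $1$-sided error. The strongly-testable ones are those that are well approximated by forbidding finitely many subgraphs, or induced subgraphs. With $2$-sided error the picture is much richer. Acyclicity and planarity, for instance, have $2$-sided error tests of constant query complexity \cite{GR02,BSS10}, and have no such $1$-sided error tests.

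The main general explanation for these positive results is \emph{hyperfiniteness}. A property is hyperfinite if each of its graphs falls into pieces of bounded size after a small fraction of the edges is deleted. Following \cite{CSS09,BSS10,HKNO09}, Newman and Sohler \cite{NS13} proved that every hyperfinite property is strongly-testable. The converse is false, as triangle-freeness shows. However, triangle-freeness is a very permissive property, with $n^{\Omega(n)}$ members on $n$ vertices. The classes that structural graph theory studies are typically far smaller. Minor-closed classes, graphs of bounded page number, queue number or twin-width, and subgraphs of a fixed Cayley graph all have $2^{O(n)}$ members up to isomorphism. Some of these classes are hyperfinite, and others are not.

We call a property \emph{thin} if it has $n^{o(n)}$ non-isomorphic members on $n$ vertices. Our main result is a converse to the Newman--Sohler theorem:
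\begin{quote}
\emph{A thin monotone or hereditary property is strongly-testable if and only if it is hyperfinite} (Theorem \ref{thm:main}).
\end{quote}
It follows from a dichotomy that holds for \emph{all} strongly-testable monotone or hereditary properties (Theorem \ref{thm:dich}). If the property is hereditary and closed under disjoint unions, we also get a lower bound on the query complexity that is polynomial in the size of the pieces (Theorem \ref{thm:lower}). This determines which of these thin properties can be tested with polynomially many queries in $1/\e$ (Theorem \ref{thm:poly}). We do not characterize the strongly-testable properties that are not thin.

\medskip\noindent
{\bf Related results:}
The closest earlier work is that of Fichtenberger, Peng and Sohler \cite{FPS19}. They showed that every infinite strongly-testable property has an infinite hyperfinite \emph{subproperty}, so a property that consists only of expanders is not strongly-testable. For a monotone or hereditary property this necessary condition always holds, on account of the edgeless graphs. Adler, K\"ohler and Peng \cite{AKP24} found a property that is defined by finitely many forbidden configurations and is not strongly-testable, answering a question of \cite{IKN20}. Their property consists of expanders. Lachish, Levi, Newman and Reidl \cite{LLNR26} study $1$-sided error testability in graphs of bounded degeneracy. On the quantitative side, Kumar, Seshadhri and Stolman \cite{KSS21} gave partition oracles with $\mathrm{poly}(1/\e)$ queries for minor-closed classes.

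\medskip\noindent
{\bf Techniques and description of results:}
A tester sees only local statistics. If a graph in $P$ has large girth, then its lifts have the same local statistics, and so they are all close to $P$. If the graph also has noticeably more edges than vertices, then its lifts are too numerous to be close to a thin property. The difficulty is that a non-hyperfinite property need not contain any such graph. In a hereditary class of line graphs, for example, every graph of girth at least $4$ has maximum degree at most $2$.

We therefore work with graphs whose vertices are grouped into small connected \emph{clusters}, and ask for large girth only in the quotient. Our main technical result (Theorem \ref{thm:struct}) is that every graph that cannot be broken into pieces of size $k$ has an \emph{induced} subgraph of linear size whose quotient has average degree above $12$ and girth $\Omega(\log k)$. We choose a sparse random set of branch vertices and join random pairs of them along random walks. The decay of the heat kernel shows that the walks rarely touch and rarely close short cycles.

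This construction is a finite relative of the theorem of Gaboriau and Lyons \cite{GL09} on free subrelations, and of the percolation on powers of a graph in \cite{PS00}. Kun \cite{Kun13} found Lipschitz subgraphs of large girth in expanders; see also \cite{BFK20}. There the paths may overlap, which a hereditary property does not allow. Random paths are used to build induced minors in \cite{KL24}. The link between large girth and the number of edges needed to describe a graph goes back to Elek's work on cost \cite{Ele07}.

For the quantitative bound we delete each cluster with probability $1/2$. A tester that knows the original graph then still needs time exponential in the girth to find a cycle. A similar effect appears in routing in faulty networks \cite{ABOW08}.

\medskip\noindent
{\bf Organization:}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:results} states the main results and Section \ref{sec:proofs} proves them. Section \ref{sec:fat} deals with properties that are not thin. Section \ref{sec:appl} gives two applications, and Section \ref{sec:concl} lists open problems.

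\section{Preliminaries}\label{sec:prelim}

\subsection{Graph related notations}

We fix $d\ge 3$. Graphs are finite, simple and undirected. They have maximum degree at most $d$, except for the quotient graphs defined below. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. A forest has infinite girth. Logarithms are to base $2$ unless a base is shown.

The \emph{$r$-disc} of a vertex $v$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. We denote by $f_r(G)$ the distribution of the isomorphism type of the $r$-disc of a uniformly random vertex. A graph is a \emph{$\gamma$-expander} if every set $S$ of at most half of its vertices is left by at least $\gamma|S|$ edges. A \emph{balanced separator} of $G$ is a set of vertices whose removal leaves components of size at most $2|G|/3$.

\begin{definition}[Hyperfinite graph]
A graph $G$ is \emph{$(\delta,k)$-hyperfinite} if one can delete at most $\delta|G|$ edges so that every component has at most $k$ vertices.
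\end{definition}

\subsection{Properties and testers}

A \emph{property} $P$ is a non-empty set of graphs that is closed under isomorphism, and $P_n$ is the set of its $n$-vertex members. It is \emph{monotone} if it is closed under deleting edges, \emph{hereditary} if it is closed under deleting vertices, and \emph{additive} if it is closed under disjoint unions.

\begin{definition}[Thin properties and hyperfinite properties]
Let $\nu_P(n)$ be the number of isomorphism classes in $P_n$. The property $P$ is \emph{thin} if $\nu_P(n)\le n^{o(n)}$.

Let $k_P(\delta)$ be the least $k$ such that every graph in $P$ is $(\delta,k)$-hyperfinite, or $\infty$ if there is none. The property $P$ is \emph{hyperfinite} if $k_P(\delta)<\infty$ for every $\delta>0$.
\end{definition}

We say that $P$ has \emph{strongly sublinear separators} if, for some $\alpha>0$, every graph in $P_n$ has a balanced separator of size $O(n^{1-\alpha})$. For hereditary $P$ this is equivalent to $k_P(\delta)\le \mathrm{poly}(1/\delta)$. One direction is the usual recursive splitting \cite{LT80}. For the other, choose $\delta=n^{-\Omega(1)}$ with $k_P(\delta)\le n/2$, and remove one end of each deleted edge.

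An $n$-vertex graph is \emph{$\e$-close} to $P$ if at most $\e dn$ edge insertions and deletions turn it into a member of $P_n$. Otherwise it is \emph{$\e$-far} from $P$.

\begin{definition}[$2$-sided error tests]
An \emph{$\e$-test} for $P_n$ is a randomized algorithm that has access to a graph on the vertex set $[n]$. A query names a vertex and returns its neighbours. The test accepts members of $P_n$, and rejects graphs that are $\e$-far from $P$, each with probability at least $2/3$.

Let $q_P(\e,n)$ be the least number of queries of such a test, and let $q_P(\e)=\sup_n q_P(\e,n)$. The property $P$ is \emph{strongly-testable} if $q_P(\e)<\infty$ for every $\e>0$.
\end{definition}

As in \cite{IKN20}, the model is non-uniform and only queries are counted. We use two known results. The second is immediate from the canonical tester of \cite{FPS19}, which builds on \cite{GR11}.

\begin{theorem}[\cite{NS13}]\label{thm:NS}
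Every hyperfinite property is strongly-testable.
\end{theorem}

\begin{theorem}[\cite{GR11,FPS19}]\label{thm:canon}
Let $P$ be strongly-testable and let $\e>0$. There are $r$ and $\eta>0$ such that the following holds for all large $n$. If $G\in P_n$, and $G'$ is an $n$-vertex graph with $\|f_r(G)-f_r(G')\|_1\le\eta$, then $G'$ is $\e$-close to $P$.
\end{theorem}

\subsection{Clustered graphs and their lifts}

\begin{definition}[Clustered graph, quotient]
A \emph{clustered graph} is a graph $H$ together with a family of disjoint vertex sets, called \emph{clusters}. Each cluster induces a connected subgraph, and every vertex outside the clusters is isolated. The \emph{quotient} $Q$ is the simple graph whose vertices are the clusters, two of them being adjacent if some edge of $H$ joins them.
\end{definition}

\begin{definition}[Lifts]
Let $H$ be a clustered graph, let $N\ge|H|$, and put $m=\lfloor N/|H|\rfloor$. Orient the edges of $Q$, and let $\pi$ assign a permutation $\pi_{xy}$ of $[m]$ to each edge $x\to y$. The \emph{lift} $H^\pi_N$ has the vertices $V(H)\times[m]$, and $N-m|H|$ isolated \emph{padding} vertices. Its edges are as follows, for every $i\in[m]$.
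\begin{itemize}
\item An edge $uv$ inside a cluster gives the edge $(u,i)(v,i)$.
\item An edge $uv$ with $u\in x$, $v\in y$ and $x\to y$ gives the edge $(u,i)(v,\pi_{xy}(i))$.
\end{itemize}
The sets $x\times\{i\}$ are the clusters of $H_N^\pi$, and we denote its quotient by $Q^\pi$.
\end{definition}

Lifts respect the degree bound. When all the permutations are the identity we get $H_N^{\id}$, which consists of $m$ disjoint copies of $H$ and the padding. Note that $m|H|\ge N/2$.

\begin{fact}\label{fact:forest}
Let $X$ be a set of clusters that induces a forest in $Q$. For every $\pi$ there are permutations $\tau_x$ of $[m]$, for $x\in X$, such that the map $(v,i)\mapsto(v,\tau_x(i))$, for $v\in x$, is an isomorphism from the part of $H_N^\pi$ over $X$ to the part of $H_N^{\id}$ over $X$.

Consequently, if $Q$ has girth greater than $2r+1$, then $\|f_r(H_N^\pi)-f_r(H)\|_1\le 2|H|/N$.
\end{fact}

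\begin{proof}
Root each tree, and choose the permutations from the root outwards so that $\tau_y\pi_{xy}=\tau_x$ on every edge $x\to y$. For the second statement, the clusters within distance $r$ of a given cluster induce a tree. Hence $(v,i)$ and $v$ have isomorphic $r$-discs, and only the padding changes the distribution.
\end{proof}

\section{Our main results}\label{sec:results}

Our characterization is the following.

\begin{theorem}\label{thm:main}
Let $P$ be a thin property that is monotone or hereditary. Then $P$ is strongly-testable if and only if it is hyperfinite.
\end{theorem}

Its `only-if' part is a special case of a statement that makes no assumption on the size of $P$.

\begin{theorem}\label{thm:dich}
Let $P$ be a strongly-testable property that is monotone or hereditary. Then either $P$ is hyperfinite, or there is $\gamma>0$ such that for infinitely many $n$ both of the following hold:

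\noindent
(a) $\nu_P(n)\ge n^{\gamma n}$.\\
(b) Some graph in $P_n$ has an induced subgraph on at least $\gamma n$ vertices that is a $\gamma$-expander.
\end{theorem}

For additive properties, the number of queries controls the size of the pieces up to a polynomial.

\begin{theorem}\label{thm:lower}
Let $P$ be thin, hereditary and additive. Let $0<\delta\le1$, and put $\beta=(\delta/4d)^{18}$ and $\e=\beta/(400d)$. There is $N_0$ for which the following holds. If $k\ge\beta^{-3}$ and some $n$-vertex graph in $P$ is not $(\delta,k)$-hyperfinite, then
\[
q_P(\e,N)\ \ge\ 10^{-5}\,k^{1/200}\qquad\text{for every } N\ge\max\{N_0,n^2\}.
\]
\end{theorem}

\begin{theorem}\label{thm:poly}
Let $P$ be thin, hereditary and additive. Then $q_P(\e)\le\mathrm{poly}(1/\e)$ if and only if $P$ has strongly sublinear separators.
\end{theorem}

\noindent
{\bf Some comments on the results:}
\begin{itemize}
\item Every hyperfinite property is thin. Indeed, there are at most $O_k(1)^n$ graphs on $n$ vertices whose components have size at most $k$, and at most $n^{2\delta n}$ ways to add $\delta n$ edges. Hence a monotone or hereditary property is hyperfinite \emph{if and only if} it is both strongly-testable and thin.

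\item The bound $n^{o(n)}$ cannot be replaced by $n^{cn}$ for any fixed $c>0$. See Section \ref{sec:fat}.

\item By part (b) of Theorem \ref{thm:dich}, the characterization also holds for every hereditary property that contains no infinite family of expanders, thin or not. In \cite{FPS19} it is asked whether a strongly-testable property that is not hyperfinite must contain such a family, and a counterexample is given. For hereditary properties the answer is positive.

\item For classes closed under subgraphs, strongly sublinear separators are equivalent to polynomial expansion \cite{DN16}. Theorem \ref{thm:poly} thus describes polynomial expansion in terms of property testing.

\item We made no attempt to optimize the constants.
\end{itemize}

\section{Proofs of the main results}\label{sec:proofs}

Section \ref{sec:if} gives the `if' parts. Section \ref{sec:struct} contains the construction on which all the `only-if' parts rest, and these are proved in Sections \ref{sec:onlyif} and \ref{sec:quant}.

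We use the \emph{lazy walk} on a graph. Its matrix $W$ has $W(u,v)=1/(2d)$ for adjacent $u,v$, and $W(u,u)=1-\deg(u)/(2d)\ge1/2$. This matrix is symmetric and doubly stochastic, and its eigenvalues lie in $[0,1]$.

\subsection{Properties that are strongly-testable}\label{sec:if}

The `if' part of Theorem \ref{thm:main} is Theorem \ref{thm:NS}. The `if' part of Theorem \ref{thm:poly} follows for minor-closed properties from \cite{KSS21}. For completeness we give a short proof in the generality that we need. It combines three known tools: entropy increments of random walks \cite{BDKY15}, truncated diffusion \cite{ST13}, and correlated sampling \cite{KT02}.

\begin{proposition}\label{prop:upper}
If $P$ is hereditary and additive and $k_P(\delta)\le\mathrm{poly}(1/\delta)$, then $q_P(\e)\le\mathrm{poly}(1/\e)$.
\end{proposition}

\begin{proof}
Let $\delta\le1$ be a parameter, and put $k=k_P(\delta)$, $t=\lceil\delta^{-1/2}\rceil$ and $\zeta=\delta/k$. Let $G$ be the input, on $n$ vertices.

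\smallskip\noindent
{\bf A random labelling.}
Let $p_v^j=W^j(v,\cdot)$. Define $\tilde p_v^{\,j}$ in the same way, except that after every step all entries smaller than $\zeta$ are set to $0$. Then $\tilde p_v^{\,j}\le p_v^j$, and for $j<t$ the vector $\tilde p_v^{\,j}$ can be computed with $t/\zeta$ queries.

Choose one $j\in\{0,\dots,t-1\}$ uniformly, and one infinite sequence of independent uniform points $(x,y)\in V(G)\times[0,1]$. The label of $v$ is the vertex $x$ of the first point with $y<\tilde p_v^{\,j}(x)$. If $\tilde p_v^{\,j}=0$, then $v$ gets a label of its own. Since $\sum_v p_v^j(x)=1$, each label is used at most $1/\zeta$ times.

Put $\ell_v=1-\|\tilde p^{\,j}_v\|_1$. Given $j$, the probability that $u$ and $v$ get different labels is at most $\|\tilde p^{\,j}_u-\tilde p^{\,j}_v\|_1/\|\max(\tilde p^{\,j}_u,\tilde p^{\,j}_v)\|_1$. It is therefore at most
\begin{equation}\label{eq:label}
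2\left(\|p^j_u-p^j_v\|_1+\ell_u+\ell_v\right),
\end{equation}
a bound that is trivial when $\ell_u>1/2$.

\smallskip\noindent
{\bf Few edges are cut when $G\in P$.}
Fix a set $F$ of at most $\delta n$ edges whose deletion leaves components of size at most $k$. Let $X_0,X_1,\dots$ be the lazy walk from a uniform vertex. It crosses $F$ within $t$ steps with probability at most $\delta t$. Compare $\tilde p_v^{\,j}$ with the walk from $v$ that is killed when it crosses $F$. That walk lives on at most $k$ vertices, where each truncation removes mass at most $k\zeta$. Hence $\sum_v\ell_v\le(\delta t+tk\zeta)n\le4\sqrt\delta\,n$.

Let $h_j$ be the entropy of $X_j$ given $X_0$. Conditioning on whether $F$ is crossed gives
\[
h_t\le1+\log k+\delta t\cdot t\log(d+1)=O(\log dk).
\]
By stationarity, $h_{j+1}-h_j$ is the expected relative entropy of $p^j_{X_1}$ with respect to $p^{j+1}_{X_0}$. Averaging over $j$ and using Pinsker's inequality, we get $\E\|p^j_{X_1}-p^{j+1}_{X_0}\|_1\le\sqrt{2h_t/t}$. For an edge $uv$ we compare both $p_u^j$ and $p_v^j$ with $p_u^{j+1}$. Since $W(u,u)\ge1/2$ and $W(u,v)=1/(2d)$, this yields
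\[
\E\sum_{uv\in E(G)}\|p^j_u-p^j_v\|_1\le2dn\sqrt{2h_t/t}.
\]
By \eqref{eq:label}, the expected number of edges whose ends have different labels is $O(d\,\delta^{1/4}\sqrt{\log dk})\,n$. We choose $\delta$, polynomially small in $\e$, so that this is at most $\e n/18$.

\smallskip\noindent
{\bf The test.}
A \emph{piece} is a component of the subgraph induced by a label class. A vertex is \emph{bad} if it has a neighbour with another label, or if its piece is not in $P$. The test samples $\lceil2/\e\rceil\le3/\e$ vertices and rejects if one of them is bad. It makes $\mathrm{poly}(1/\e)$ queries.

If $G\in P$, then all pieces are in $P$. The expected fraction of bad vertices is at most $\e/9$, so the test rejects with probability at most $1/3$. For any $G$, deleting the edges between pieces and the edges inside pieces that are not in $P$ gives a member of $P$. All these edges meet bad vertices. Thus if $G$ is $\e$-far from $P$, then more than $\e n$ vertices are bad, and the test rejects with probability at least $2/3$.
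\end{proof}

\subsection{Clustered subgraphs of large girth}\label{sec:struct}

From now on $\Delta=1600$.

\begin{theorem}\label{thm:struct}
Let $0<\delta\le1$, $\beta=(\delta/4d)^{18}$ and $k\ge\beta^{-3}$. Let $G$ be an $n$-vertex graph that is not $(\delta,k)$-hyperfinite. Then $G$ has an induced subgraph $H$, and a partition of $V(H)$ into clusters of size at most $1/\beta$, whose quotient $Q$ satisfies:

\noindent
(a) $Q$ has maximum degree at most $\Delta$.\\
(b) $e(Q)\ge6|Q|+\beta n$.\\
(c) $Q$ has girth greater than $\frac1{11}\log k$.
\end{theorem}

Put $\lambda=(\delta/4d)^2$, so that $\lambda\le1/144$ and $\beta=\lambda^9$. We first pass to a subgraph in which the walk spreads out quickly. The argument is the standard passage from isoperimetry to heat kernel bounds; see e.g.\ \cite{GMT06}.

\begin{lemma}\label{lem:heat}
$G$ has an induced subgraph $G_0$ on $n_0>\delta n/d$ vertices whose lazy walk satisfies
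\[
W^j(u,v)\le 2/k+(1-\lambda)^{\lfloor j/2\rfloor}\qquad\text{for all }u,v,j.
\]
\end{lemma}

\begin{proof}
As long as the current graph has a set $S$ of at most $k$ vertices that is left by fewer than $\delta|S|/2$ edges, remove $S$. Let $G_0$ be what remains. The process cuts at most $\delta n/2$ edges. If $n_0\le\delta n/d$, then $e(G_0)\le\delta n/2$, and deleting these edges too shows that $G$ is $(\delta,k)$-hyperfinite. Hence $n_0>\delta n/d$.

Let $\mathcal E(f)=\langle f,(I-W)f\rangle=\frac1{2d}\sum_{uv\in E(G_0)}(f(u)-f(v))^2$. Suppose that $\phi\ge0$ is supported on at most $k$ vertices. Every level set $S$ of $\phi^2$ is left by at least $\delta|S|/2$ edges. With Cauchy--Schwarz this gives
\[
\tfrac\delta2\|\phi\|_2^2\le\sum_{uv\in E(G_0)}|\phi(u)^2-\phi(v)^2|\le\sqrt{2d\,\mathcal E(\phi)}\cdot\sqrt{2d\,\|\phi\|_2^2},
\]
that is, $\mathcal E(\phi)\ge\lambda\|\phi\|_2^2$.

For a probability vector $f$ take $\phi=\max(f-1/k,0)$. Its support has at most $k$ vertices, $\mathcal E(f)\ge\mathcal E(\phi)$, and $\phi^2\ge f^2-2f/k$ pointwise. Therefore
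\[
\|Wf\|_2^2\le\langle f,Wf\rangle=\|f\|_2^2-\mathcal E(f)\le\|f\|_2^2-\lambda\left(\|f\|_2^2-2/k\right).
\]
By induction, $\|W^i\mathbf 1_u\|_2^2\le2/k+(1-\lambda)^i$. Now apply Cauchy--Schwarz to $W^j(u,v)=\langle W^{\lfloor j/2\rfloor}\mathbf 1_u,W^{\lceil j/2\rceil}\mathbf 1_v\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:struct}]
We work in $G_0$. Set
\[
D=40,\qquad s=2\lceil\lambda^{-2}\rceil,\qquad t=3s,\qquad \rho=\frac1{D^2(d+1)(t+1)^2},\qquad g=\left\lfloor\log_D\frac{\rho k}4\right\rfloor .
\]
Note that $\Delta=D^2$. Since $t+1\le7\lambda^{-2}$ and $d+1\le1/\lambda$, we have $\rho\ge\lambda^8$. Let $\theta=(1-\lambda)^{s/2}$ and $\mu=2/k+\theta$. Then $\theta\le e^{-1/\lambda}\le\lambda^9\le\rho/(2D)$, and also $2/k\le\rho/(2D)$. By Lemma \ref{lem:heat},
\begin{equation}\label{eq:mu}
W^j(u,v)\le\mu\le\rho/D\qquad\text{for all }u,v\text{ and all }j\ge s .
\end{equation}
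Moreover $\rho k/(4D)\ge\sqrt k$, so $g\ge\log_D\sqrt k\ge\frac1{11}\log k\ge 2$.

\smallskip\noindent
{\bf Random links.}
A \emph{route} is a sequence $w=(w_0,\dots,w_t)$ with distinct \emph{ends} $w_0,w_t$ and with positive weight $\wt(w)=\prod_iW(w_{i-1},w_i)$. We identify a route with its reversal, which has the same weight. The \emph{near part} of $w$ at an end $u$ is the set of vertices at positions $0,\dots,s$, counted from $u$. The \emph{far part} from $u$ is the set of vertices at positions $s+1,\dots,t$. Two vertex sets \emph{touch} if they intersect or are joined by an edge.

Put every vertex in a set $B$ independently with probability $\rho$. Then choose every route with both ends in $B$ independently with probability $(D/\rho)\wt(w)$. This is at most $1$ by \eqref{eq:mu}. The chosen routes are called \emph{links}, and they form a multigraph on $B$. The expected number of links is
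\[
\rho^2\cdot\frac D\rho\cdot\frac12\sum_{u\ne v}W^t(u,v)\ \ge\ \frac D2(1-\mu)\rho n_0\ \ge\ 19\rho n_0 .
\]

\smallskip\noindent
{\bf Defects.}
We bound the expected numbers of five kinds of defects. We use repeatedly that $D^2(d+1)(t+1)^2=1/\rho$.
\begin{enumerate}
\item \emph{A link whose two near parts touch.} Let $i\le s$ and $j\ge2s$. By \eqref{eq:mu}, a walk has $w_j$ equal or adjacent to $w_i$ with probability at most $(d+1)\mu$. The expected number is at most $\rho D\,n_0(t+1)^2(d+1)\mu\le\rho n_0$.

\item \emph{Two links with no common end that touch.} Since $W$ is doubly stochastic, the walks of length $t$ that have a given vertex at a given position have total weight $1$. The expected number is at most $\rho^4(D/\rho)^2(t+1)^2(d+1)n_0=\rho n_0$.

\item \emph{Two links with exactly one common end $u$, where the far part from $u$ of one touches the other.} For two independent walks from $u$, the far part of the first touches the second with probability at most $(t+1)^2(d+1)\mu$, by \eqref{eq:mu}. The expected number is at most $\rho^3(D/\rho)^2n_0(t+1)^2(d+1)\mu=\mu n_0\le\rho n_0$.

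\item \emph{A cycle of length $\ell$ in the multigraph, where $2\le\ell\le g$.} For each $\ell$ the expected number is at most $\rho^\ell(D/\rho)^\ell\,\mathrm{tr}(W^{t\ell})\le n_0D^\ell(2/k+\theta^\ell)$, by Lemma \ref{lem:heat}. As $D^g\le\rho k/4$ and $D\theta\le\rho/2$, the sum over $\ell$ is at most $2\rho n_0$.

\item \emph{A link with an end that lies on more than $\Delta$ links as an end.} Let $a_u$ be the number of links with end $u$. There are at most $\sum_ua_u(a_u-1)/\Delta$ such defects. Separating the pairs of links at $u$ by whether their other ends differ,
\[
\E[a_u(a_u-1)]\le\rho^3(D/\rho)^2+\rho^2(D/\rho)^2\sum_vW^t(u,v)^2\le\rho D^2+\mu D^2\le2\rho D^2 .
\]
The expected number is at most $2\rho n_0$.
\end{enumerate}
Altogether we expect at most $7\rho n_0$ defects, and $\E|B|=\rho n_0$. So there is an outcome in which
\[
\#\text{links}-\#\text{defects}-6|B|\ \ge\ \rho n_0\ \ge\ \lambda^8\delta n/d\ \ge\ \beta n .
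\]
Fix such an outcome. Delete one link from each defect, and then discard the vertices of $B$ that are ends of no remaining link. What is left is a simple graph $Q$ that satisfies (a), (b) and (c). From now on `link' means a remaining link.

\smallskip\noindent
{\bf The clusters.}
Since no defects of kinds 2 and 3 remain, the following holds.
\begin{quote}
$(*)$ If the vertex at some position of a link is equal or adjacent to the vertex at some position of another link, then the two links have a common end, and both positions are within $s$ steps of that end.
\end{quote}
For $u\in V(Q)$ let $K_u$ be the union of the near parts at $u$ of the links with end $u$. This set is connected. If $u\ne v$, then $K_u$ and $K_v$ do not touch. Indeed, a contact within one link would be a defect of kind 1. A contact between two links would force, by $(*)$ and $t=3s$, their common end to equal both $u$ and $v$.

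Let $w$ be a link with ends $u$ and $v$. In the subgraph induced by the vertices of $w$, take a shortest path between the two near parts, and let $I_w$ be its interior. The set $I_w$ is non-empty and avoids both near parts. Its vertices therefore occur at positions strictly between $s$ and $2s$, and by $(*)$ it touches no other link. Hence $I_w$ is disjoint from all the sets $K_z$, it touches $K_z$ exactly for $z\in\{u,v\}$, and it touches no other $I_{w'}$.

Add each $I_w$ to the set $K_u$ of one of its ends. The resulting sets are disjoint and connected, and have at most $\Delta(t+1)\le1/\beta$ vertices each. Two of them are joined by an edge exactly when the corresponding vertices are adjacent in $Q$. We take them as the clusters, and let $H$ be the subgraph induced by their union.
\end{proof}

\subsection{The `only-if' part of Theorem \ref{thm:main}}\label{sec:onlyif}

We prove Theorem \ref{thm:dich}. The first lemma says that a strongly-testable property is almost closed under lifts. It uses the compactness argument of Alon \cite[Proposition 19.10]{Lov12}, which is also a starting point of \cite{FPS19}.

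\begin{lemma}\label{lem:lift}
Let $P$ be strongly-testable and let $\e>0$. Let $H_1,H_2,\dots$ be clustered graphs in $P$ whose orders, and the girths of whose quotients, tend to infinity. Then there are arbitrarily large $j$ such that, for infinitely many $N$, every lift $(H_j)^\pi_N$ is $\e$-close to $P$.
\end{lemma}

\begin{proof}
Take $r$ and $\eta$ from Theorem \ref{thm:canon}. The vectors $f_r(H_j)$ lie in a simplex of fixed dimension. So we may pass to a subsequence in which any two of them are within distance $\eta/2$, and in which all the girths exceed $2r+1$. Fix any $H_j$ in the subsequence. Let $H_i$ be a much larger member and let $N=|H_i|$. By Fact \ref{fact:forest}, every $\pi$ satisfies $\|f_r((H_j)_N^\pi)-f_r(H_i)\|_1\le\eta$. As $H_i\in P_N$, Theorem \ref{thm:canon} applies.
\end{proof}

The second lemma says that a thin property is far from most lifts.

\begin{lemma}\label{lem:count}
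Let $H$ be a clustered graph with quotient $Q$, let $P$ be any property, and let $m=\lfloor N/|H|\rfloor\ge1$. For a uniformly random $\pi$,
\begin{equation}\label{eq:count}
\Pr[H^\pi_N\text{ is $\e$-close to }P]\ \le\ \nu_P(N)\cdot N^{2\e dN}\cdot\frac{N^{m|Q|}\,d^N}{(m!)^{e(Q)}} .
\end{equation}
In particular, suppose that $e(Q)\ge3|Q|+b|H|$ with $b>0$, and that $\e\le b/(50d)$. If $N\ge|H|^2$ and $N$ is large enough in terms of $b$ and $d$, then this probability is at most $\nu_P(N)\,N^{-bN/10}$.
\end{lemma}

\begin{proof}
Up to isomorphism, at most $\nu_P(N)N^{2\e dN}$ graphs on $N$ vertices are $\e$-close to $P$. Fix one of them, $F$. An isomorphism from $H_N^\pi$ to $F$, restricted to the clusters, determines $\pi$, since every edge of $Q$ comes from an edge of $H$. There are at most $N^{m|Q|}d^N$ candidates for this restriction. Indeed, in each of the $m|Q|$ clusters we choose the image of one vertex, and then follow a spanning tree of the cluster with at most $d$ choices per vertex. This proves \eqref{eq:count}.

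If $N\ge|H|^2$, then $m\ge\lfloor\sqrt N\rfloor$, so $m!\ge N^{m/3}$ for large $N$. Hence $N^{m|Q|}/(m!)^{e(Q)}\le N^{-bm|H|/3}\le N^{-bN/6}$. Also $N^{2\e dN}\le N^{bN/25}$, and $d^N\le N^{bN/40}$ for large $N$. The product of these three bounds is at most $N^{-bN/10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Suppose that $P$ is not hyperfinite. Then there is $0<\delta\le1$ such that, for every $k$, some $G_k\in P$ is not $(\delta,k)$-hyperfinite. Let $\beta=(\delta/4d)^{18}$, and for $k\ge\beta^{-3}$ apply Theorem \ref{thm:struct} to $G_k$.

If $P$ is hereditary, let $H_k$ be the resulting clustered graph. If $P$ is monotone, add to it the other vertices of $G_k$ as isolated vertices. In both cases $H_k\in P$, and its quotient $Q_k$ satisfies $e(Q_k)\ge6|Q_k|+\beta|H_k|$. The girth of $Q_k$ is finite and tends to infinity, so $|H_k|$ tends to infinity as well.

Put $\e=\beta/(10d\Delta)$. By Lemma \ref{lem:lift} we can fix $H=H_k$, with quotient $Q$, such that for infinitely many $N$ all the lifts $H_N^\pi$ are $\e$-close to $P$. Let $N$ be a large such number, and let $m=\lfloor N/|H|\rfloor$.

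\smallskip\noindent
{\bf Part (a).} The probability in Lemma \ref{lem:count} equals $1$. Hence $\nu_P(N)\ge N^{\beta N/10}$.

\smallskip\noindent
{\bf Part (b).} We use the fact that dense but locally sparse graphs contain large expanders, as in \cite{Kri18}. Choose $0<\kappa<1$ with $9\cdot2^\Delta|Q|\kappa^2\le1$. We claim that for some $\pi$, every set of $j\le\kappa m$ vertices of $Q^\pi$ spans at most $3j$ edges.

For a random $\pi$ and a fixed set of $j$ vertices, at most $\Delta j$ oriented edges start in the set. Any given $3j$ of them all end in the set with probability at most $(j/m)^{3j}$. So the claim fails for a random $\pi$ with probability at most
\[
\sum_{1\le j\le\kappa m}\left(\frac{3|Q|m}j\right)^j2^{\Delta j}\left(\frac jm\right)^{3j}\le\sum_{j\ge1}3^{-j}<1 .
\]

Fix such a $\pi$, and let $G'\in P_N$ differ from $H_N^\pi$ in at most $\e dN$ edges. Put $\gamma'=\e d/(2+\log(|H|/\kappa))$. Assume that no induced subgraph of $G'$ on more than $\kappa m$ vertices is a $\gamma'$-expander. Then we can split $G'$ recursively into parts of size at most $\kappa m$, where each split cuts at most $\gamma'$ edges per vertex on its smaller side. A vertex is on the smaller side at most $1+\log(N/\kappa m)\le2+\log(|H|/\kappa)$ times. So at most $\e dN$ edges are cut.

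It follows that deleting at most $2\e dN$ edges of $H_N^\pi$ leaves components of size at most $\kappa m$. Remove from $Q^\pi$ the clusters that meet a deleted edge, of which there are at most $4\e dN$. Every component of the rest of $Q^\pi$ has at most $\kappa m$ vertices. By the choice of $\pi$,
\[
e(Q^\pi)\le3m|Q|+4\e d\Delta N=3m|Q|+0.4\beta N .
\]
But $e(Q^\pi)=m\,e(Q)\ge6m|Q|+\beta N/2$, a contradiction. Hence $G'$ has an induced $\gamma'$-expander on more than $\kappa m\ge\kappa N/(2|H|)$ vertices.

The theorem follows with $\gamma=\min\{\beta/10,\ \gamma',\ \kappa/(2|H|)\}$.
\end{proof}

A thin property cannot satisfy (a). This completes the proof of Theorem \ref{thm:main}.

\subsection{Theorem \ref{thm:lower} and the `only-if' part of Theorem \ref{thm:poly}}\label{sec:quant}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Theorem \ref{thm:struct} to the given $n$-vertex graph, and obtain $H\in P$ with quotient $Q$. Note that $n>k\ge\beta^{-3}\ge12^{54}$. By (a) and (b) of that theorem,
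\begin{equation}\label{eq:size}
|H|\ge|Q|\ge2\beta n/\Delta\ge2k^{2/3}/\Delta .
\end{equation}
Each cluster has at most $1/\beta\le k^{1/3}$ vertices. Let $N\ge\max\{N_0,n^2\}$ and $m=\lfloor N/|H|\rfloor$.

\smallskip\noindent
{\bf Two distributions.}
Declare each cluster \emph{alive} or \emph{dead} by an independent fair coin, and call the outcome $\omega$. Obtain $H_\omega$ from $H$ by deleting all the edges that meet dead clusters. Its clusters are the alive ones, and its quotient $Q_\omega$ is the subgraph of $Q$ that they induce.

The distribution $\mathcal Y$ is that of $(H_\omega)^{\id}_N$. The distribution $\mathcal N$ is that of $(H_\omega)^\pi_N$ for a uniformly random $\pi$. In both, the vertices receive their names in $[N]$ through a uniformly random bijection. Since $P$ is hereditary and additive, $\mathcal Y$ is supported on $P$.

\begin{claim}\label{cl:far}
If $N_0$ is large enough, a graph drawn from $\mathcal N$ is $\e$-far from $P$ with probability at least $0.98$.
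\end{claim}

\begin{proof}
Let $Z=e(Q_\omega)-3|Q_\omega|$. Then $\E Z=e(Q)/4-3|Q|/2\ge\beta n/4$. One coin changes $Z$ by at most $\Delta+3$, so $\mathrm{Var}\,Z\le(\Delta+3)^2n/4$. By Chebyshev's inequality, $Z<\beta n/8$ has probability at most $16(\Delta+3)^2/(\beta^2n)\le0.01$.

If $Z\ge\beta n/8$, we apply Lemma \ref{lem:count} to $H_\omega$ with $b=\beta/8$. The lift is $\e$-close to $P$ with probability at most $\nu_P(N)N^{-\beta N/80}$. As $P$ is thin, this is at most $0.01$ for $N\ge N_0$, where $N_0$ depends only on $P$, $\delta$ and $d$.
\end{proof}

It remains to show that a deterministic algorithm with $q<10^{-5}k^{1/200}$ queries cannot tell $\mathcal Y$ from $\mathcal N$.

\smallskip\noindent
{\bf A stronger oracle.}
To \emph{expose} a cluster $x$ of $H$ means to reveal the following:
\begin{itemize}
\item the cluster $x$, and whether it is alive;
\item the names of all the vertices in $x\times[m]$, each with its first coordinate but without its second;
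\item all the edges of the input among the vertices exposed so far.
\end{itemize}
A query to a padding vertex reveals only that it is one. Otherwise the queried vertex lies over some cluster $x$. If $x$ is unexposed, we expose it and call it a \emph{start}. Then, if $x$ is alive, we expose its unexposed neighbours in $Q$ one at a time, and call $x$ their \emph{parent}. This information determines the answer to the original query. At most $\sigma=(\Delta+1)q\le k^{1/200}/20$ clusters are ever exposed.

A transcript is \emph{clean} if its alive exposed clusters induce a forest in $Q$.

\begin{claim}\label{cl:same}
Every clean transcript has the same probability under $\mathcal Y$ and under $\mathcal N$.
\end{claim}

\begin{proof}
Fix $\pi$, and fix $\omega$ consistent with the transcript. Apply Fact \ref{fact:forest} to the alive exposed clusters, and extend the resulting map by the identity to all other vertices. We get a permutation of the vertices that preserves first coordinates. Composing with it is a bijection between the namings that produce the transcript in $(H_\omega)_N^\pi$ and those that produce it in $(H_\omega)_N^{\id}$.
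\end{proof}

\begin{claim}\label{cl:clean}
Under $\mathcal Y$ the transcript is clean with probability at least $0.98$.
\end{claim}

\begin{proof}
Given the transcript up to any moment, the coins of the unexposed clusters are independent and fair. Also, a name that has not yet appeared belongs to a uniformly random vertex among those not yet revealed. Put $h=\lfloor\frac1{100}\log k\rfloor\ge1$. Then $\Delta^h\le k^{0.11}$, and the girth of $Q$ exceeds $2h+1$.

Call a start \emph{close} if it is within distance $h$, in $Q$, of a cluster exposed before it. By \eqref{eq:size}, at least $m|H|/2$ vertices are unrevealed at all times. At most $m\sigma\cdot2\Delta^hk^{1/3}$ vertices lie over clusters within distance $h$ of exposed ones. So a given query produces a close start with probability at most $4\sigma\Delta^hk^{1/3}/|H|\le2\sigma\Delta k^{-1/5}$. Over all the queries this is at most $2\sigma^2k^{-1/5}\le0.01$.

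At a given moment, a \emph{bypass} is a path in $Q$ of length between $1$ and $h$ such that:
\begin{itemize}
\item all its vertices are alive;
\item its two ends are exposed and its inner vertices are not;
\item it is not the edge between a cluster and its parent.
\end{itemize}
If no bypass ever exists, then every edge between alive exposed clusters joins a cluster to its parent, and the transcript is clean.

Suppose that there is no close start, and consider the first moment at which a bypass exists. The cluster $x$ that has just been exposed is one of its ends. Let $z$ be the other end. As $x$ is not a close start, it has a parent $y$, which is alive. If $y=z$, then the bypass and the edge $xy$ form a cycle of length at most $h+1$, which is impossible. So $y\ne z$, and adding the edge $yx$ to the bypass gives a path from $y$ to $z$. One moment earlier this path met all the requirements of a bypass, except possibly the bound on its length. Its length is therefore greater than $h$, and the bypass from $x$ to $z$ has length exactly $h$.

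For each newly exposed $x$ and each earlier exposed $z$, there is at most one path of length $h$ between them. If its $h-1$ inner vertices are unexposed, then they are all alive with conditional probability $2^{1-h}$. Hence such a bypass appears with probability at most $\sigma^22^{1-h}\le4\sigma^2k^{-1/100}\le0.01$.
\end{proof}

By Claims \ref{cl:same} and \ref{cl:clean}, the acceptance probabilities under $\mathcal Y$ and $\mathcal N$ differ by at most $0.02$. Averaging over the coins, the same holds for a randomized algorithm. An $\e$-test would accept with probability at least $2/3$ under $\mathcal Y$, and by Claim \ref{cl:far} with probability at most $1/3+0.02$ under $\mathcal N$. So there is no $\e$-test with $q$ queries.
\end{proof}

Theorem \ref{thm:lower} implies that
\[
k_P(\delta)\le1+\max\left\{\beta^{-3},\ \big(10^5q_P(\e)\big)^{200}\right\},
\]
where $\beta$ and $\e$ are polynomial in $\delta$. If $q_P$ is bounded by a polynomial in $1/\e$, then $k_P$ is bounded by a polynomial in $1/\delta$. Together with Proposition \ref{prop:upper}, this proves Theorem \ref{thm:poly}. We record one more consequence.

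\begin{corollary}\label{cor:exp}
Let $P$ be thin, hereditary and additive. Suppose that $P$ contains arbitrarily large graphs in which every balanced separator has linear size. Then there is $\e>0$ such that $q_P(\e,N)=\Omega(N^{1/400})$ for infinitely many $N$.
\end{corollary}

\begin{proof}
For some fixed $\delta>0$, such a graph on $n$ vertices is not $(\delta,\lfloor n/2\rfloor)$-hyperfinite. Apply Theorem \ref{thm:lower} with $N=n^2$.
\end{proof}

\section{Strongly-testable properties that are not thin}\label{sec:fat}

We first show that the definition of thinness cannot be relaxed. Let $T_\ell$ be the property that any two vertices of degree at least $3$ are at distance greater than $\ell$. It is monotone, hereditary and additive. It is defined by finitely many forbidden subgraphs, so it is strongly-testable, even with $1$-sided error \cite{GR02,IKN20}. It is not hyperfinite, since it contains every cubic expander with each edge subdivided $\ell$ times.

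To count its members, consider the components that have two or more vertices of degree at least $3$. Together they have at most $2n/\ell$ such vertices, because the balls of radius $\lfloor\ell/2\rfloor$ around these vertices are disjoint. Deleting the edges at these vertices leaves one of $2^{O(n)}$ graphs. Hence $\nu_{T_\ell}(n)\le2^{O(n)}n^{4dn/\ell}$, which is below $n^{cn}$ for large $\ell$ and $n$.

For monotone properties, our method determines the exponent of $\nu_P$ exactly. Let $\cyc(G)$ be the number of edges of $G$ outside a maximal spanning forest, and let
\[
\xi_P=\lim_{g\to\infty}\ \limsup_{n\to\infty}\ \max\{\cyc(G)/n\ :\ G\in P_n\text{ has girth greater than }g\}.
\]
Here and below $n$ ranges over the values with $P_n\neq\emptyset$.

\begin{theorem}\label{thm:speed}
If $P$ is an infinite, monotone and strongly-testable property, then
\[
\limsup_{n\to\infty}\frac{\log\nu_P(n)}{n\log n}=\xi_P .
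\]
\end{theorem}

\begin{proof}
Fix $x>\xi_P$. For large $g$ and then for all large $n$, every graph in $P_n$ of girth greater than $g$ has $\cyc\le xn$. Such a graph is a forest with at most $xn$ additional edges, so there are at most $2^{O(n)}n^{xn}$ of them. Given $G\in P_n$, take a maximal spanning subgraph $G'$ of girth greater than $g$. Then $G'\in P_n$, and every other edge of $G$ joins two vertices at distance less than $g$ in $G'$. Thus each $G'$ arises from at most $2^{d^gn}$ graphs $G$. This proves that the left side is at most $\xi_P$.

Conversely, take graphs $H_j\in P$ whose orders and girths tend to infinity, with $\cyc(H_j)\ge(\xi_P-o(1))|H_j|$. Delete the edges of the components that are trees, and let every vertex of the other components be a cluster. These other components number $o(|H_j|)$, so $e(Q_j)-|Q_j|\ge(\xi_P-o(1))|H_j|$.

Fix $\e>0$. By Lemma \ref{lem:lift} there is $H=H_j$ with $e(Q)-|Q|\ge(\xi_P-\e)|H|$, all of whose lifts $H^\pi_N$ are $\e$-close to $P$ for infinitely many $N$. As $H$ is fixed, $m!=N^{(1-o(1))m}$. Then \eqref{eq:count} gives $\nu_P(N)\ge N^{(\xi_P-\e-2\e d-o(1))N}$. Finally let $\e\to0$.
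\end{proof}

\section{Two applications of the characterization}\label{sec:appl}

To apply our results one counts graphs and looks at separators. No reasoning about testers is needed. In both applications we use that a hereditary property with $2^{O(n)}$ connected members on $n$ vertices has $2^{O(n)}$ members in all.

\subsection{Page number, queue number and twin-width}

For a fixed $p$, consider the graphs of maximum degree at most $d$ and of page number at most $p$. This property is hereditary and additive. Given the order of the vertices, a page is determined by the numbers of its edges that leave each vertex to the left and to the right. So there are at most $(d+1)^{2pn}$ such graphs, and the property is thin. The same holds for queue number at most $p$.

Twin-width at most $p$ is also hereditary and additive, and has at most $c^nn!$ labelled members for some constant $c$ \cite{BGKTW21}. A connected $n$-vertex graph has at most $nd^n$ automorphisms, so there are $2^{O(n)}$ connected members up to isomorphism. This property is therefore thin too.

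Building on the monotone expanders of Bourgain and Yehudayoff, Dujmovi\'c, Sidiropoulos and Wood \cite{DSW16} constructed expanders of maximum degree $3$ with $3$ pages and with $2$ queues. There are also cubic expanders of bounded twin-width \cite{BGKTW21}. In contrast, graphs with $2$ pages or $1$ queue are planar. Corollary \ref{cor:exp} and Theorem \ref{thm:poly} now give sharp thresholds for the two layout parameters.

\begin{corollary}
Page number at most $2$ and queue number at most $1$ are testable with $\mathrm{poly}(1/\e)$ queries. Each of the following requires $\Omega(n^{1/400})$ queries, for some fixed $\e>0$ and infinitely many $n$:
\begin{itemize}
\item page number at most $p$, for every $p\ge3$;
\item queue number at most $p$, for every $p\ge2$;
\item twin-width at most $p$, for every large enough constant $p$.
\end{itemize}
\end{corollary}

\subsection{Being a subgraph of a Cayley graph}

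Let $X$ be an infinite connected vertex-transitive graph of degree at most $d$. Let $P_X$ be the property of being isomorphic to a subgraph of $X$. It is monotone and hereditary.

A connected member can be placed so as to contain a fixed vertex of $X$. It is then determined by running a breadth-first search from that vertex and recording, at each vertex, which of its edges in $X$ are present. So there are at most $2^{dn}$ connected members, and $P_X$ is thin.

By \cite{BNSWW13,Ele21}, the finite subgraphs of a bounded-degree graph form a hyperfinite class if and only if the graph has Yu's Property A. A Cayley graph has Property A if and only if its group is exact (see \cite{Ele21}). Theorem \ref{thm:main} gives the following.

\begin{corollary}
$P_X$ is strongly-testable if and only if $X$ has Property A. In particular, being a subgraph of a Cayley graph of an infinite finitely generated group is strongly-testable if and only if the group is exact.
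\end{corollary}

Both cases occur. Amenable groups and hyperbolic groups are exact, while Gromov \cite{Gro03} constructed a finitely generated group that is not.

\section{Concluding Discussion}\label{sec:concl}

Among thin monotone or hereditary properties, hyperfiniteness is the only reason for strong-testability. Every other strongly-testable monotone or hereditary property is close to all the large lifts of some fixed clustered graph with a dense quotient. Characterizing the properties of this second kind remains open. They include subgraph-freeness, which is strongly-testable, while the equally large property of being bipartite is not \cite{GR02}.

In Theorem \ref{thm:main}, closure under deletions is used only to ensure that the clustered graph of Theorem \ref{thm:struct} has the property. We do not know whether the theorem holds for arbitrary thin properties. We have also not treated the directed model of \cite{IKN20} in which only outgoing edges can be queried. Finally, we do not know the best exponent in Theorem \ref{thm:lower}. The birthday paradox suggests $1/2$.

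\end{document}
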